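\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ms}{\mathcal{M}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pH}{{}^p\mathcal{H}}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\ctop}{c_{\mathrm{top}}}
\newcommand{\mop}{m^{\mathrm{op}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\red}{red}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
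\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[The diagonal in intersection cohomology]{The diagonal in the intersection cohomology of moduli spaces of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the class of the diagonal in the intersection cohomology of the moduli space of semistable bundles on a curve, in every rank and degree. This gives an explicit spanning set of the intersection cohomology in terms of universal classes, and a closed formula for the fundamental class. We also add correction terms to the residue formula of Felisetti and Trapeznikova for the Poincar\'e--Verdier pairing. The corrected formula applies to arbitrary polynomials in the universal classes and determines all relations among them.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth complex projective curve $C$ of genus $g\ge2$, and write $\Ms_d(r)$ for the moduli space of semistable bundles on $C$ with rank $r$ and a fixed determinant of degree $d$. If $\gcd(r,d)=1$, its cohomology is known explicitly. Atiyah and Bott \cite{AB} found generators $a_k,b_k^j,f_k$, and Jeffrey and Kirwan \cite{JK} integrated every polynomial in them. Beauville \cite{Be}, following Ellingsrud and Str\o mme \cite{ES}, recovered the generators by writing the diagonal as a Chern class of $-\RHom(E,E')$.

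If $\gcd(r,d)>1$, one studies the intersection cohomology $IH^*(\Ms_d(r))$, whose Betti numbers were computed in \cite{MoR} (see also \cite{FST}). Kiem \cite{Ki1} embedded it into the cohomology of the moduli stack, and Jeffrey, Kiem, Kirwan and Woolf \cite{JKKW} computed the pairing on the image. Bu and Kiem \cite{BK} compared four integrals on the stack, each of which induces this pairing. For $d=0$, Felisetti and Trapeznikova \cite[Theorem 6.3]{FT} located $IH^*$ inside the cohomology of a parabolic moduli space, by means of the kernels and images of the powers of $f_2$, and gave an iterated residue formula for the pairing.

In all of these results $IH^*$ is cut out by linear conditions. The pairing formulas can be used only after two solutions of these conditions have been found, and the solutions have been described only in rank two \cite{Ki2}. Accordingly, \cite[\S1.1]{FT} asks for the fundamental class, and then for a basis, in terms of universal classes.

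The purpose of this paper is to make both parts of \cite[Theorem 6.3]{FT} explicit, for all $r$ and $d$. Theorem \ref{main} provides:
\begin{enumerate}[label=(\roman*)]
\item a formula for a projector onto $IH^*(\Ms_d(r))$, and hence an explicit spanning set;
\item a closed formula for the fundamental class;
\item a residue formula for the pairing which accepts \emph{any} two polynomials in $a_k,b^j_k,f_k$, and presents $IH^*(\Ms_d(r))$ as the free algebra on these classes modulo the radical of the formula.
\end{enumerate}
Parts (i) and (ii) hold over $\Q$. Part (iii) uses a primitive root of unity of order $\gcd(r,d)$.

The key step is an extension of Beauville's formula. His Chern class counts pairs $(E,E')$ admitting a nonzero map, so in the non-coprime case it receives contributions from maps with a kernel. We show that these contributions depend only on the kernel and the cokernel. They can then be removed by the recursion which computes a Birkhoff factorization, as in Connes--Kreimer renormalization \cite{CK}. What remains is the diagonal in intersection cohomology.

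For (iii) we construct a twisted trace on the cohomological Hall algebra of Kontsevich and Soibelman \cite{KS}. The root of unity is suggested by Klyachko's description of the free Lie algebra \cite{Kl}.

\subsection{Remarks}
We do not obtain a basis in closed form. In each rank and genus, a basis is extracted from our spanning set by row reduction of the explicit Gram matrix.

Framed bundles were used to study intersection cohomology by Meinhardt, Mozgovoy and Reineke \cite{MeR,MoR}. Proposition \ref{span} below is close to the cohomological integrality theorems of \cite{DM,BDINKP}, and we include a direct proof. A tautological generation theorem in a different, symplectic, setting is proved in \cite{DH}.

\subsection{Contents of the paper}
In \S\ref{S2} we recall the canonical embedding of intersection cohomology and identify the diagonal with an algebraic cycle. In \S\ref{S3} we express Hall products as iterated residues of integrals over parabolic moduli spaces. The diagonal is computed in \S\ref{S4} (Theorem \ref{diag}), and the twisted trace is constructed in \S\ref{S5} (Theorem \ref{trace}). In \S\ref{S6} we fix the determinant, deduce Theorem \ref{main}, and compare it with \cite{FT} in rank two.

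\section{Framed bundles and the canonical embedding}\label{S2}

\noindent\textbf{Convention:} Coefficients are rational unless stated otherwise. We fix a point $p\in C$ and coprime integers $r_0\ge1$, $d_0$. A \emph{bundle} is a semistable bundle of slope $d_0/r_0$, and \emph{subobjects} are taken in the abelian category of these. A bundle of rank $r=nr_0$ has \emph{size} $n$, and $r_A$ denotes the rank of $A$. The determinant is not fixed until \S\ref{S6}.

\subsection{Notation}
Let $\fM_n$ be the stack of bundles of size $n$, and let $\rho\colon\fM_n\to M_n$ be its moduli space. For $n\ge1$ the dimension of $M_n$ is $N_n=(g-1)r^2+1$. By \cite{AB}, the ring $H_n=H^*(\fM_n)$ is generated by the K\"unneth components of the Chern character of the universal bundle $E$.

We regard $f\in H_n$ as a function $f(E)$ of a family of bundles. Let $E\tw z$ be the twist of $E$ by the universal line bundle on $B\Gm$, whose first Chern class is $z$. Thus $f(E\tw z)\in H_n[z]$. We put
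\[
H_n^\circ=\{f\in H_n\mid f(E\tw z)=f(E)\},\qquad u=c_1(E_p)/r .
\]

\subsection{Moduli spaces of framed bundles}
Let $S$ be a smooth projective variety. A \emph{framing} over $S$ is an exact linear functor $W$, compatible with base change, which sends a family of bundles parametrized by an $S$-scheme to a vector bundle on that scheme. It defines a vector bundle on $S\times\fM_n$. A vector $w\in W_s(E)$ \emph{generates} $E$ if it lies in $W_s(A)$ for no proper subobject $A$.

\begin{lemma}
The generating vectors form an open substack $P_n(W)$ of the total space of $W$, and $P_n(W)$ is a smooth projective variety.
\end{lemma}
\begin{proof}
Write $\fM_n=[R/GL_\nu]$ as usual, with $R$ open in a Quot scheme and affine over $M_n$. The total space of $W$ over $S\times R$ is affine over $S\times M_n$. Its invariant functions are those of $S\times M_n$, because the centre acts on the fibres with weight one.

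The one-parameter subgroups with a limit at $(s,E,w)$ induce exactly the filtrations $E^{\ge i}$ by subobjects such that $w\in W_s(E^{\ge0})$. The weight of the character $\det$ is a positive multiple of $\sum_i i\,\mathrm{rk}(E^{\ge i}/E^{\ge i+1})$. If $w$ generates, then $E^{\geq 0}=E$, so every nontrivial such subgroup has positive weight. If $w\in W_s(A)$ with $A\ne E$, then giving weight $0$ to $A$ and $-1$ to $E/A$ produces a negative weight. By King's criterion \cite{Kg}, both the stable and the semistable points are the generating vectors. Their stabilizers are trivial, since an automorphism $\phi$ fixing $w$ satisfies $w\in W_s(\ker(\phi-1))$. So $P_n(W)$ is a GIT quotient by a free action, and it is projective over $S\times M_n$.
\end{proof}

Set $P_n^l=P_n(E_p^{\oplus l})$ and $P_n=P_n^1$. The fibre of $\pi\colon P^l_n\to M_n$ over a stable bundle is $\mathbb P^{lr-1}$. The space $P_n$ parametrizes parabolic bundles given by a line in $E_p$. For $d_0=0$, the fibre of $\det$ on $P_n$ is the space $\Ps_0(r)$ of \cite{FT}.

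For $l\geq r$, the $l$-tuples which do not span $E_p$ have codimension $l-r+1$. Hence, in any given range of degrees and for $l\gg0$, we have $H^*(P^l_n)=H_n$ and $R\pi_*\Q=\cA_n:=R\rho_*\Q$. This allows us to apply results about varieties to $\fM_n$.

\subsection{Application of the Decomposition Theorem}\label{SDT}
We use the following facts \cite{BBD,Sa,dCM}. Let $\pi\colon X\to Y$ be a map of projective varieties with $X$ smooth. Then $R\pi_*\Q\simeq\bigoplus_i\pH^i[-i]$, where each $\pH^i$ is a semisimple perverse sheaf, pure of weight $i$. An ample class on $Y$ acts injectively on $H^k(Y,\pH^i)$ for $k<0$.

The next two statements are essentially known (cf.\ \cite{MoR,Ki1} and \cite[\S3]{FT}).

\begin{proposition}\label{lowest}
The perverse cohomology of $R\pi_*\Q_{P_n^l}$ lies in degrees $N_n,\dots,N_n+2(lr-1)$, and in both extreme degrees it is $IC_{M_n}$.
\end{proposition}
\begin{proof}
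Let $Y\subset M_n$ be the locus where the stable factors have ranks $r_1,\dots,r_k$. Then $\dim Y\le(g-1)\sum r_i^2+k$. Filtered bundles with prescribed stable quotients form a stack of dimension $(g-1)\sum_{i<j}r_ir_j-k$. Hence, for $y\in Y$,
\[
2\dim\pi^{-1}(y)+\dim Y\le N_n+2(lr-1)-(k-1).
\]
This gives the upper bound, and shows that all summands in the top degree have full support. Restriction to the stable locus identifies the top term with $IC_{M_n}$. The rest follows by duality.
\end{proof}

We obtain a canonical morphism $IC_{M_n}[-N_n]\to\cA_n$, and compatible inclusions of $IH^*(M_n)$ into $H_n$ and $H^*(P_n^l)$. Let $\iota^\dagger\colon H^*(P_n^l)\to IH^*(M_n)$ be the adjoint map, so that $\tw{\iota^\dagger h,\alpha}=\int_{P^l_n}h\alpha$.

\begin{lemma}\label{basic}
Let $\alpha,\beta\in IH^*(M_n)$.
\begin{enumerate}[label=(\roman*)]
\item We have $\alpha\in H_n^\circ$.
\item If $A,B$ have sizes $a,b>0$ with $a+b=n$, then $\deg_z\alpha(A\tw z\oplus B)<(g-1)r_Ar_B$.
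\item We have $\tw{\alpha,\beta}=\int_{P_n}\alpha\beta\,u^{r-1}=\frac1r\int_{P_n}\alpha\beta\,c_{r-1}(E_p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The coefficient of $z^j$ in $\alpha(E\tw z)$ is induced by a morphism $IC[-N_n]\to\cA_n[-2j]$. For $j>0$ it vanishes by Proposition \ref{lowest}, which proves (i).

In (ii), the coefficient of $z^j$ is induced by a morphism $\oplus^*IC[-N_n]\to(\cA_a\boxtimes\cA_b)[-2j]$. The map $\oplus\colon M_a\times M_b\to M_n$ is finite and not surjective, so the source lies in perverse degrees $\le N_n-1$. The target lies in degrees $\ge N_a+N_b+2j$, and this exceeds $N_n-1$ when $j\ge(g-1)r_Ar_B$.

The three pairings in (iii) come from morphisms $IC\to\mathbb D\,IC$. They agree over the stable locus, hence everywhere.
\end{proof}

\subsection{The diagonal}
Let $\Gamma_n\subset\fM_n\times\fM_n$ be the closure of the locus where $E\simeq E'$ is stable. Let $\Delta_n\in H^{2N_n}(\fM_n\times\fM_n)$ be its class.

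\begin{lemma}\label{casimir}
For $l\geq1$ and $h\in H^*(P^l_n)$ we have $\int_{E'\in P_n^l}\Delta_n(E,E')h(E')=\iota^\dagger h$. Consequently $\Delta_n\in IH^*(M_n)^{\otimes2}$, and $\Delta_n$ is the inverse of the Poincar\'e--Verdier pairing.
\end{lemma}
\begin{proof}
The preimage of $\Gamma_n$ lies in $P_n^l\times_{M_n}P_n^l$. It therefore acts through a morphism $R\pi_*\Q\to R\pi_*\Q[-2(lr-1)]$, see \cite[\S8.6]{CG}. By Proposition \ref{lowest}, this morphism is a scalar multiple of the projection to the top copy of $IC$ followed by the inclusion of the bottom copy. The scalar is $1$, because over the stable locus both maps are integration along the fibres.
\end{proof}

\section{Hall products and iterated residues}\label{S3}

This section reduces Hall products to integrals over the parabolic spaces $P_n$. The outcome is Lemma \ref{mult} together with Proposition \ref{residue}.

\subsection{Notation: Euler classes}
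For bundles $A,B$ we have $\Hom(A,B(-p))=0$, so $\Ext^1(A,B(-p))$ is a vector bundle of rank $g\,r_Ar_B$. We set
\begin{gather*}
e(A)=\ctop(A_p),\qquad D(A,B)=\ctop(\Hom(A_p,B_p)),\\
\eps(A,B)=\ctop\big(\Ext^1(A,B(-p))\big)/D(A,B).
\end{gather*}
These classes are multiplicative in each argument, and
\begin{equation}\label{epsz}
\eps(A,B\tw z)=\sum_{i\ge0}c_i(-\RHom(A,B))\,z^{(g-1)r_Ar_B-i}.
\end{equation}
By Serre duality and Riemann--Roch, the bundle $\Ext^1(A,B(-p))\oplus\Ext^1(B,A(-p))^*$ has the same Chern character as $\Hom(A_p,B_p)^{\oplus2g}$. Therefore
\begin{equation}\label{unit}
\eps(A,B)\,\eps(B,A)=\big(D(A,B)D(B,A)\big)^{g-1}.
\end{equation}

For $\bn=(n_1,\dots,n_k)$, let $L_\bn$ be $H_{n_1}\otimes\dots\otimes H_{n_k}$ with all $e(E_i)$ and all $D(E_i,E_j)$, $i\ne j$, inverted. These classes are not zero divisors, since twisting one argument by $z$ makes them monic up to sign. By \eqref{unit}, each $\eps(E_i,E_j)$ with $i\neq j$ is a unit of $L_\bn$.

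\subsection{The Hall product}
Let $\fE_{a,b}$ be the stack of exact sequences $0\to A\to E\to B\to0$, with $A,B$ of sizes $a,b$. It is a vector bundle stack over $\fM_a\times\fM_b$, and it is projective over $\fM_{a+b}$. Push-forward defines the \emph{Hall product}
\[
m\colon H_a\otimes H_b=H^*(\fE_{a,b})\to H_{a+b}.
\]
It commutes with twisting by $z$, and $m(\phi\cdot f(A\oplus B))=m(\phi)f$. Using this linearity, we extend $m$ to classes whose denominators divide powers of $e(E)$ and of $D(E,X)$, where $X$ is another variable.

The following is a version of Green's formula (cf.\ \cite{KS,Da}).

\begin{lemma}\label{green}
Let $\phi\in H_a\otimes H_b$ and $n=a+b=\sum n_i$. Then, in $L_\bn$,
\[
m(\phi)(E_1\oplus\dots\oplus E_k)=\sum m^{\otimes k}\Big(\phi\big(\textstyle\bigoplus A_i,\bigoplus B_i\big)\displaystyle\prod_{i\ne j}\eps(A_i,B_j)\Big).
\]
The sum runs over the sizes $a_i+b_i=n_i$ of $A_i$ and $B_i$, with $\sum a_i=a$.
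\end{lemma}
\begin{proof}
Let $\Gm^k$ act on $P_n^{kl}$ by scaling $k$ groups of $l$ vectors. Then $\prod P_{n_i}^l$ is a fixed component, on which $E=\bigoplus E_i\tw{z_i}$. The action lifts to the smooth projective variety $Z=\fE_{a,b}\times_{\fM_n}P_n^{kl}$. The fixed points of $Z$ above this component are the subobjects $\bigoplus A_i$. The virtual normal bundle of $Z\to P_n^{kl}$ is $-\RHom(A,B)$, and its moving part is the sum of the terms with $i\ne j$. Localization gives the formula with $E_i\tw{z_i}$ in place of $E_i$. Now clear denominators, set $z_i=0$, and let $l\to\infty$.
\end{proof}

\subsection{Integration over the stack}
Define a functional on $H_n[e^{-1}]$ by
\[
\oint_E\frac{f}{e(E)^l}=\int_{P_n^l}f .
\]
This is well defined, because $P_n^l\subset P_n^{l+1}$ is the zero locus of a transverse section of $E_p$. For $n>0$ the functional vanishes on $H_n$, since $P_n^0$ is empty.

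We write $X\gg Y$ to indicate that $D(X,Y)^{-1}$ is expanded as a series in the Chern classes of $Y_p$, with powers of $e(X)$ as denominators. An ordering $E_1\gg\dots\gg E_k$ embeds $L_\bn$ into a ring of series with finitely many terms in each multidegree. We apply $\oint$ term by term. Expansion commutes with Hall products, by their linearity.

\begin{lemma}\label{framing}
Let $W$ be a framing over $S$ such that $\ctop(W)$ is a unit of $H^*(S)\otimes H_n[e^{-1}]$. Then the push-forward of $\phi\in H^*(S)\otimes H_n$ along $P_n(W)\to S$ is $\oint_E\phi/\ctop(W)$.
\end{lemma}
\begin{proof}
Choose $l$ and $\psi\in H^*(S)\otimes H_n$ with $e^l=\psi\,\ctop(W)$. Inside $P_n(W\oplus E_p^{\oplus l})$, the subvarieties $P_n(W)$ and $S\times P_n^l$ have classes $e^l$ and $\ctop(W)$. So the push-forward of $\phi$ from the first equals that of $\phi\psi$ from the second.
\end{proof}

Part (i) of the next lemma is analogous to a property of nested contour integrals on shuffle algebras \cite{Ne}.

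\begin{lemma}\label{mult}
\begin{enumerate}[label=(\roman*)]
\item For $\phi\in H_a[e^{-1}]\otimes H_b[e^{-1}]$ we have
\[
\oint_Em(\phi)=\oint_{A\gg B}\frac{\phi(A,B)}{\eps(B,A)} .
\]
\item If $\phi$ is a polynomial in the K\"unneth components of $ch(A)$ and $ch(B)$, then
\[
m(\phi)(E)=\oint_B\phi(E-B,B)\,\eps(E,B)\qquad(B\gg E).
\]
\item Let $\psi\in H_b$ and $B\gg E$. Then $\oint_B\psi(B)\eps(E,B)$ equals $\psi(E)$ if $E$ has size $b$, and vanishes if $E$ has smaller size.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Write $\phi=\phi_0/(e(A)e(B))^l$. The left side is the integral of $\phi_0$ over $Z=\fE_{a,b}\times_{\fM_n}P_n^l$. For $(B,\bar v)\in S=P_b^l$, let $W(A)$ be the cone of the evaluation map $\RHom(B,A)\to A_p^{\oplus l}$. Since $\bar v$ generates $B$, the cone is concentrated in degree zero. So $W$ is a framing, with $\ctop(W)=e(A)^l\eps(B,A)$.

A vector $w\in W(A)$ is an extension $E$ of $B$ by $A$ together with a lift $v$ of $\bar v$. The lift $v$ generates $E$ if and only if $w$ generates $A$. Hence $Z=P_a(W)$, and Lemma \ref{framing} applies.

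(ii), (iii) Over $S=P_n^l$, take the framing $W(B)=\Hom(E_p,B_p)$. The connecting map $W(B)\to\Ext^1(E,B(-p))$ has kernel $\Hom(E,B)$, and a homomorphism generates $B$ exactly when it is surjective. So the resulting section of $\Ext^1(E,B(-p))$ on $P_b(W)$ has zero scheme $Z$. This scheme is smooth of the expected dimension. It equals $S$ if $b=n$, and is empty if $b>n$. Apply Lemma \ref{framing} and let $l\to\infty$.
\end{proof}

\subsection{Iterated residues}
We write $\bn\models n$ if $\bn=(n_1,\dots,n_k)$ is a composition of $n$ into positive parts, and we put $r_i=n_ir_0$. For $\Phi\in L_\bn$, define
\begin{align}
\{\Phi\}_\bn&=\oint_{E_1\gg\dots\gg E_k}\frac{\Phi}{\prod_{i\ne j}\eps(E_i,E_j)},\notag\\
\Res_\bn[\Phi]&=\Res_{z_1}\cdots\Res_{z_k}\int_{\prod P_{n_i}}
\frac{\Phi(E_1\tw{z_1},\dots,E_k\tw{z_k})\prod_ic_{r_i-1}(E_{i,p})}{\prod_{i\ne j}D(E_i\tw{z_i},E_j\tw{z_j})^{g-1}} .\label{resdef}
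\end{align}
Here $\Res_z$ is the coefficient of $z^{-1}$, and we expand in the region $|z_1|\gg\dots\gg|z_k|$.

The integrals of universal classes over $P_{n_i}$ are known. A finite \'etale cover splits off a Jacobian. For $d_0=0$, the remaining integral is \cite[Theorem 5.5]{FT}. For other slopes it is given by Witten's formulas for parabolic moduli spaces \cite{Me}.

\begin{proposition}\label{residue}
For $\mathbf m\models n$ and $\Phi\in L_{\mathbf m}$ we have
\[
\{\Phi\}_{\mathbf m}=\sum_{\bn\text{ refining }\mathbf m}\ \frac{\Res_\bn[\Phi]}{\prod_{i=1}^k(r_i+r_{i+1}+\dots+r_{i^*})}.
\]
Here $i^*$ is the last index of the block containing $i$, and $\Phi$ is evaluated on the direct sums over the blocks.
\end{proposition}
\begin{proof}
We use a master space, as in \cite{Mo,Jo}. Let $\Gm$ act on $P_n^{l+1}$ by scaling one vector, which becomes a section of $E_p\tw{-z}$. The fixed components are $P_a\times P_b^l$ for $a+b=n$, and on them $E=A\tw z\oplus B$. The normal bundle has Euler class
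\[
\eps(A\tw z,B)\,\eps(B,A\tw z)\,e(A\tw z)^l\,e(B\tw{-z}).
\]
For $f_0\in H_n$, the equivariant integral of $f_0\,c_{r-1}(E_p\tw{-z})$ is a polynomial in $z$, so its residue is zero.

Put $f=f_0/e^l$. The component $a=0$ contributes $-r\oint_Ef$ to the residue. For $a>0$ we have $e(A)=0$ on $P_a$, so $c_{r-1}(E_p\tw{-z})=c_{r_A-1}(A_p)\,e(B\tw{-z})$. Thus
\[
r\oint_Ef=\sum_{a>0}\Res_z\int_{P_a}\oint_B\frac{f(A\tw z\oplus B)\,c_{r_A-1}(A_p)}{\eps(A\tw z,B)\,\eps(B,A\tw z)} .
\]
Iterate this identity in each variable of $\Phi$, and use \eqref{unit}.
\end{proof}

\section{The class of the diagonal}\label{S4}

We now compute $\Delta_n$. The formula is Theorem \ref{diag}, and its proof occupies the rest of the section.

\subsection{The formula}
Consider pairs of exact sequences
\[
0\to K\to E\to F\to0,\qquad 0\to F'\to E'\to Q\to0,
\]
where $K,Q$ have size $j$ and $F,F'$ have size $n-j$. For classes $x$ on $\fM_j^2$ and $y$ on $\fM_{n-j}^2$, set
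\[
(x*y)(E,E')=(m\otimes m)\big(x(K,Q)\,y(F,F')\big).
\]
Write $\eps_n=\eps(E,E')$ for bundles of size $n$, and let $\eps_n(z)=\eps(E,E'\tw z)$ be the series \eqref{epsz}. We denote by $[\,\cdot\,]_+$ the part of a series with nonnegative powers of $z$.

\begin{theorem}\label{diag}
For all $n\ge1$,
\begin{equation}\label{diagformula}
\Delta_n=\Res_z\sum_{\bn\models n}(-1)^{k-1}\Big[\cdots\big[[\eps_{n_1}(z)]_+*\eps_{n_2}(z)\big]_+*\cdots\Big]_+*\eps_{n_k}(z).
\end{equation}
Equivalently, $\Delta_n=\Res_zX_n$, where $X_n=\eps_n(z)-\sum_{0<j<n}[X_j]_+*\eps_{n-j}(z)$.
\end{theorem}

The term $k=1$ is Beauville's class $c_{N_n}(-\RHom(E,E'))$. Riemann--Roch, Lemma \ref{mult}(ii) and Proposition \ref{residue} turn every term into an explicit polynomial in universal classes.

\subsection{Cycles on the stack of homomorphisms}
Let $V$ be the total space of $\Hom(E_p,E'_p)$ over $\fM_n^2$, so that $H^*(V)=H_n\otimes H_n$. The stack $\fH$ of homomorphisms $E\to E'$ is the zero locus in $V$ of the connecting map to $\Ext^1(E,E'(-p))$. For $x\in H_j\otimes H_{n-j}\otimes H_j$, put
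\[
\kappa_j(x)=(m\otimes m)\big(x(K,F,Q)\,\eps(F,F')\big).
\]

\begin{lemma}\label{strata}
The image in $H^*(V)$ of a Borel--Moore class on $\fH$ has the form $D(E,E')\sum_{j=0}^n\kappa_j(x_j)$, where $x_0$ is its restriction to the locus of isomorphisms.
\end{lemma}
\begin{proof}
Let $\fH^j\subset\fH$ be the locus where the kernel has size $j$. The union $\fH^{\ge j}$ is closed. Let $\widetilde\fH_j$ be the stack of pairs of exact sequences as above, together with a map $F\to F'$. It is the zero locus of a section of $\Ext^1(F,F'(-p))$ on the total space of $\Hom(F_p,F'_p)$ over $\fE_{j,n-j}\times\fE_{n-j,j}$. Let $v_j$ be the localized top Chern class of this section.

Composition gives a proper map $\widetilde\fH_j\to\fH^{\ge j}$. The preimage of $\fH^j$ is the open substack where $F\to F'$ is invertible, and it maps homeomorphically onto $\fH^j$. This substack is a vector bundle stack over $\fM_j\times\fM_{n-j}\times\fM_j$, of the expected dimension. So every Borel--Moore class on $\fH^j$ is the restriction of the push-forward of some $x\cap v_j$. By the localization sequence and induction on $j$, every class on $\fH$ is a sum of such push-forwards.

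The subbundle $\Hom(F_p,F_p')\subset\Hom(E_p,E_p')$ has class $D(E,E')/D(F,F')$. Hence the image of $x\cap v_j$ in $H^*(V)$ is $D(E,E')\kappa_j(x)$.
\end{proof}

\subsection{Cancelling a common summand}
Fix a vector bundle $G\neq0$ on $C$ with $\chi(E\otimes G)=0$, and set $\Theta(E)=-c_1(R\Gamma(E\otimes G))$. This class is additive in $E$, and it is the pullback of an ample class on $M_n$ \cite{DN}. Put $\vartheta=\Theta(E)-\Theta(E')$.

\begin{lemma}\label{lefschetz}
For $j\ge1$, multiplication by $\vartheta$ is injective on $H^i(\fM_j^2)$ when $i<2N_j$.
\end{lemma}
\begin{proof}
The complex $\cA_j\boxtimes\cA_j$ lies in perverse degrees $\ge2N_j$. By \S\ref{SDT}, the statement therefore holds for the ample class $\Theta(E)+\Theta(E')$. The two operators are conjugate under the map which multiplies the degree-$s$ part of the second factor by $(-1)^{\lfloor s/2\rfloor}$.
\end{proof}

Let $E_2,E_2'$ have size $s\ge1$, and let $E_1,E_1'$ have size $n-s$. For $\kappa\in(H_n\otimes H_n)[D^{-1}]$, define
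\[
\red_s\kappa=\oint_{E_2'}\frac{\kappa(E_1\oplus E_2,E_1'\oplus E_2')}{\eps(E_1,E_2')\,\eps(E_2,E_1')}\qquad(E_1\gg E_1'\gg E_2'\gg E_2).
\]

\begin{lemma}\label{cancel}
If $j>n-s$, then $\red_s\kappa_j(x)=0$. Otherwise
\[
\red_s\kappa_j(x)=\kappa_j\big(x(K,F\oplus E_2,Q)\big)(E_1,E_1').
\]
In both cases $\red_s(\vartheta\,\kappa_j(x))=\vartheta(E_1,E_1')\red_s\kappa_j(x)$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{green} to $E$ and to $E'$. The integrand becomes a sum, over the sizes of $K_i,F_i,F_i',Q_i$, of Hall products of
\[
\frac{x(K,F,Q)\,\eps(F_1\oplus F_2,F_1'\oplus F_2')\,\eps(K_1,F_2)\,\eps(K_2,F_1)\,\eps(F_1',Q_2)\,\eps(F_2',Q_1)}{\eps(E_1,E_2')\,\eps(E_2,E_1')} .
\]
By Lemma \ref{mult}(i), we may replace the Hall product forming $E_2'$, followed by $\oint_{E_2'}$, with $\oint_{F_2'\gg Q_2}\eps(Q_2,F_2')^{-1}$. In every denominator, $Q_2$ is then paired with a larger variable. So the expansion contains no negative power of $e(Q_2)$, and the integral vanishes unless $Q_2=0$.

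Now $F_2'=E_2'$, and only the factor $\eps(F_2,E_2')$ contains negative powers of $e(E_2')$. By Lemma \ref{mult}(iii), the integral vanishes unless $K_2=0$ and $F_2=E_2$. This requires $j\le n-s$. In that case the integral removes the factor $\eps(E_2,E_2')$ and substitutes $E_2'=E_2$. What is left is $x(K_1,F_1\oplus E_2,Q_1)\,\eps(F_1,F_1')$, multiplied by
\[
\frac{\eps(K_1,E_2)\,\eps(F_1,E_2)\,\eps(E_2,F_1')\,\eps(E_2,Q_1)}{\eps(E_1,E_2)\,\eps(E_2,E_1')}=1 .
\]
The same substitution turns an extra factor $\vartheta(E_1,E_1')+\vartheta(E_2,E_2')$ into $\vartheta(E_1,E_1')$.
\end{proof}

\subsection{Proof of Theorem \ref{diag}}
Let $Z_n\subset\fH$ be the closure of the locus of isomorphisms, and set $\delta_n=[Z_n]/D(E,E')$. On $Z_n$ we have $\rho(E)=\rho(E')$, so
\begin{equation}\label{killed}
\vartheta\,\delta_n=0 .
\end{equation}
We claim that there are classes $y_0=1$ and $y_j\in H^{2N_j-2}(\fM_j^2)$, \emph{independent of $n$}, such that
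\begin{equation}\label{factor}
\delta_n=\sum_{j=0}^ny_j*\eps_{n-j}\qquad\text{for all }n\ge1.
\end{equation}

Suppose that $y_0,\dots,y_{n-1}$ have been found. By Lemma \ref{strata},
\begin{equation}\label{rest}
\delta_n-\sum_{i<n}y_i*\eps_{n-i}=\sum_{j=1}^n\kappa_j(x_j),
\end{equation}
where $x_j$ has degree $2N_j-2$. Assume that $x_j\ne0$ for some $j<n$, and take the least such $j$. Apply $\red_{n-j}$ to \eqref{rest}. Lemma \ref{cancel} and the induction hypothesis give
\[
\red_{n-j}\delta_n-\delta_j(E_1,E_1')=x_j(E_1,E_2,E_1').
\]
By \eqref{killed} and Lemma \ref{cancel}, both terms on the left are annihilated by $\vartheta(E_1,E_1')$. Since $x_j$ has degree less than $2N_j$, Lemma \ref{lefschetz} forces $x_j=0$, a contradiction. So \eqref{factor} holds with $y_n=x_n$.

Next, $Z_n$ is a cone in $V$. If $\mathrm{pr}\colon\mathbb P(V)\to\fM_n^2$ is the projection, then
\[
[Z_n](E,E'\tw z)=\mathrm{pr}_*\Big([\mathbb P(Z_n)]\cdot\ctop\big((V/\mathcal O(-1))\tw z\big)\Big).
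\]
The map $\mathbb P(Z_n)\to\Gamma_n$ is birational, so this polynomial is $\Delta_nz^{r^2-1}$ plus lower powers of $z$. The polynomial $D(E,E'\tw z)$ is monic of degree $r^2$. Hence
\[
\delta_n(E,E'\tw z)=\Delta_n\,z^{-1}+O(z^{-2}).
\]
Finally, substitute $E'\tw z$ in \eqref{factor}. Each $y_j(E,E'\tw z)$ is a polynomial in $z$. Comparing nonnegative powers of $z$ shows, by induction, that it equals $-[X_j]_+$ for $j\ge1$. Comparing coefficients of $z^{-1}$ then gives $\Delta_n=\Res_zX_n$. \qed

\section{The pairing of arbitrary universal classes}\label{S5}

Here we correct the integral of Lemma \ref{basic}(iii), so that its radical becomes a complement of $IH^*(M_n)$. See Theorem \ref{trace} for the statement.

\subsection{The corrected integral}
Fix $n$ and a primitive $n$-th root of unity $\zeta$, and extend coefficients to $\Q(\zeta)$. Put $q_0=(-1)^{(g-1)r_0(n-1)}\zeta$. Then $q_0^n=1$, and
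\begin{equation}\label{sign}
q_0^{\,a}=(-1)^{(g-1)r_Ar_B}\zeta^a\qquad\text{if $A,B$ have sizes $a$ and $n-a$.}
\end{equation}
For $\bn\models n$ and $1\le i<k$, let $E_{\le i}=E_1\oplus\dots\oplus E_i$ and $E_{>i}=E_{i+1}\oplus\dots\oplus E_k$. Define
\begin{gather*}
t_i=q^{n_{i+1}+\dots+n_k}\,\frac{\eps(E_{\le i},E_{>i})}{\eps(E_{>i},E_{\le i})},\\
\Psi_\bn=\sum_{S\subset\{1,\dots,k-1\}}\ \prod_{i\in S}\frac{t_i}{1-t_i}\ \prod_{i=1}^{k-1}\frac1{r_i+\dots+r_{S(i)}},
\end{gather*}
where $S(i)$ is the least element of $S\cup\{k\}$ which is $\ge i$.

Set $q=q_0$ and make the substitution of \eqref{resdef}. By \eqref{epsz} and \eqref{sign}, $t_i$ becomes $\zeta^{n_{i+1}+\dots+n_k}(1+\nu_i)$, where $\nu_i$ is a polynomial in the $(z_s-z_{s'})^{-1}$ with nilpotent coefficients. As $\zeta$ is primitive, $1-t_i$ is invertible. We may therefore define, for $f\in H_n^\circ$,
\begin{equation}\label{Idef}
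\cI_\zeta(f)=\frac1r\sum_{\bn\models n}\Res_\bn\big[z_k^{-1}\,\Psi_\bn\,f(E_1\oplus\dots\oplus E_k)\big]\Big|_{q=q_0}.
\end{equation}
The factor $z_k^{-1}$ simply sets $z_k=0$. The term $k=1$ is $\frac1r\int_{P_n}f\,c_{r-1}(E_p)$.

For $\phi(A,B)\in H_a\otimes H_b$, let $\mop(\phi)$ be the Hall product in which $B$ is the subobject. Let $\cK\subset H_n$ be the span of the \emph{twisted commutators}
\[
m(\phi)-q_0^{\,a}\mop(\phi),\qquad a,b>0,\quad a+b=n .
\]
By linearity of $m$, it is an ideal.

\begin{theorem}\label{trace}
We have $H_n^\circ=IH^*(M_n)\oplus(\cK\cap H_n^\circ)$. The projection $\Pi_\zeta$ to the first summand satisfies $\tw{\Pi_\zeta f,\Pi_\zeta h}=\cI_\zeta(fh)$ for all $f,h\in H_n^\circ$.
\end{theorem}

\subsection{Vanishing on twisted commutators}

\begin{proposition}\label{kills}
The functional $\cI_\zeta$ vanishes on $\cK\cap H_n^\circ$.
\end{proposition}
\begin{proof}
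The argument imitates the shift of degrees in quasimap vertex functions \cite{Ok}. Treat $q$ as a formal variable, and for $f\in H_n[e^{-1}]$ set
\[
T(f)=\sum_{\bn\models n}\Big\{f(E_1\oplus\dots\oplus E_k)\prod_{i<k}\frac{t_i}{1-t_i}\Big\}_\bn .
\]
If we assign integer \emph{levels} $j_i$ to the $E_i$, we define the weight
\[
w=q^{\sum j_in_i}\prod_{i\ne i'}\eps(E_i,E_{i'})^{j_{i'}-j_i}.
\]
Raising all levels by one multiplies $w$ by $q^n$. Raising those of $E_{i+1},\dots,E_k$ multiplies $w$ by $t_i$. Hence
\[
\frac{T(f)}{1-q^n}=\sum_{\bn\models n}\ \sum_{0\le j_1<\dots<j_k}\{f\,w\}_\bn .
\]

Let $\phi\in H_a[e^{-1}]\otimes H_b[e^{-1}]$. Lemmas \ref{green} and \ref{mult}(i) split the bundle of level $j$ into two pieces $A_j,B_j$ of level $j$, which may be zero. Writing $A=\bigoplus A_j$ and $B=\bigoplus B_j$, we obtain
\begin{align*}
\frac{T(m(\phi))}{1-q^n}&=\sum\{\phi\,\eps(A,B)\,w\}_{A_0\gg B_0\gg A_1\gg B_1\gg\cdots},\\
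\frac{T(\mop(\phi))}{1-q^n}&=\sum\{\phi\,\eps(B,A)\,w\}_{B_0\gg A_0\gg B_1\gg A_1\gg\cdots}.
\end{align*}
Both sums run over all ways of distributing the sizes $a$ and $b$ among the levels.

Raising the level of every $A_j$ by one multiplies $w$ by $q^a\eps(B,A)/\eps(A,B)$, and turns the second ordering into the first. So the terms of the first sum with $A_0=0$ add up to $q^a$ times the second sum.

Group the remaining terms by the ordered list of their nonzero pieces. The first piece has level $0$. The gap between consecutive levels is any integer $\ge0$ when an $A$ is followed by a $B$, and any integer $\ge1$ otherwise. So the remaining terms form a finite sum of expressions
\[
\Big\{\phi\,\eps(A,B)\prod_{i<k}\frac{t_i^{s_i}}{1-t_i}\Big\}_\bn,\qquad s_i\in\{0,1\}.
\]
By Proposition \ref{residue}, these expressions, like $T$ itself, are rational functions of $q$ regular at $q_0$. Multiplying by $1-q^n$ and setting $q=q_0$, we find $T(m(\phi))=q_0^{\,a}\,T(\mop(\phi))$. Thus $T|_{q_0}$ vanishes on $\cK[e^{-1}]$.

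It remains to check that $\cI_\zeta(f)=\frac1rT\big(f\,c_{r-1}(E_p)/e(E)\big)\big|_{q_0}$ for $f\in H_n^\circ$. By Proposition \ref{residue}, the right side is
\[
\frac1r\sum_{\bn\models n}\frac1{r_k}\Res_\bn\Big[\Psi_\bn\,f\,\sum_{i,s}\frac1{z_i+x_{is}}\Big],
\]
where the $x_{is}$ are the Chern roots of $E_{i,p}$. Apart from the last sum, the integrand depends only on the differences $z_i-z_j$, and is regular at $z_k=0$. So only the terms with $i=k$ contribute. Moreover, this part of the integrand is annihilated by $\sum\partial/\partial z_i$, so its residue in $z_1,\dots,z_{k-1}$ does not depend on $z_k$. We may therefore replace the last sum by its leading term $r_k/z_k$, which gives \eqref{Idef}.
\end{proof}

\subsection{A complement of the intersection cohomology}

\begin{proposition}\label{span}
We have $H_n=IH^*(M_n)[u]+\cK$.
\end{proposition}
\begin{proof}
Let $\cB_{a,b}=\oplus_*(\cA_a\boxtimes\cA_b)[-2(g-1)r_Ar_B]$. The maps $m$ and $\mop$ come from morphisms $\cB_{a,b}\to\cA_n$. All these complexes are sums of shifted semisimple perverse sheaves, so their perverse spectral sequences degenerate. It therefore suffices to show that the morphisms $m-q_0^{\,a}\mop$ and $u^j\colon IC[-N_n-2j]\to\cA_n$ are jointly surjective on perverse cohomology.

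We first compare $m$ and $\mop$ on stalks. Consider a point $V_1\oplus\dots\oplus V_k$ of $M_n$, with $V_i$ stable. By Luna's slice theorem, the stalk of $\cA_n$ is the cohomology of $B\mathrm{Aut}(\bigoplus V_i)$, which embeds in $H^*(B\Gm^k)$. The proof of Lemma \ref{green} applies to classes defined over any open subset of $M_n$. It gives, on the stalk,
\[
m(\phi)=\sum_I\phi\Big(\bigoplus_{i\in I}V_i\tw{z_i},\bigoplus_{j\notin I}V_j\tw{z_j}\Big)\prod_{i\in I,\,j\notin I}(z_j-z_i)^{(g-1)r_{V_i}r_{V_j}},
\]
where $I$ runs over the subsets of total size $a$. For $\mop$, the same formula holds with $z_i-z_j$. By \eqref{sign}, the morphism $q_0^{\,a}\mop-\zeta^am$ is zero on all stalk cohomology.

It is then zero on perverse cohomology. Indeed, let $Y$ be irreducible and $y\in Y$ general. The summands of $\pH^i$ with support $Y$ are detected by $\mathcal H^{-\dim Y}(\pH^i)_y$. For a split complex, this space is naturally a subspace of the stalk cohomology in degree $i-\dim Y$, namely the image of ${}^p\tau_{\le i}$. So $m-q_0^{\,a}\mop$ acts on perverse cohomology as $(1-\zeta^a)m$, and $1-\zeta^a\ne0$. We may thus replace it by $m$.

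Over the stable locus, $\rho$ is a $\Gm$-gerbe. Hence the maps $u^j$ cover all summands of $\cA_n$ with full support. Let $\mathfrak Z\subset\fM_n$ be the strictly semistable locus, and identify $\cA_n$ with $R\rho_*\omega_{\fM_n}$ up to shift and twist. The other summands lie in the image of the perverse cohomology of $R\rho_*\omega_{\mathfrak Z}$.

The map $s\colon\bigsqcup_{a,b>0}\fE_{a,b}\to\mathfrak Z$ is proper and surjective. The stalks of the cone of $\Q\to Rs_*\Q$ are the reduced cohomology of the fibres, so this cone has weights $\le0$. Dually, the cone of $Rs_*\omega\to\omega_{\mathfrak Z}$ has weights $\ge1$, and so does its direct image \cite{Sa}. But $\pH^i(R\rho_*\omega_{\fM_n})$ is pure of weight $i$. Therefore $R\rho_*Rs_*\omega$ and $R\rho_*\omega_{\mathfrak Z}$ have the same image in it, and the former image is that of $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trace}]
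The substitution $f\mapsto f(E\tw{-u})$ is a ring homomorphism projecting $H_n$ onto $H_n^\circ$. It kills $u$ and preserves $\cK$. So Proposition \ref{span} gives $H_n^\circ=IH^*(M_n)+(\cK\cap H_n^\circ)$.

Let $\alpha,\beta\in IH^*(M_n)$, and consider a term of $\cI_\zeta(\alpha\beta)$ with $k\ge2$. The denominator in \eqref{resdef} has degree $2(g-1)r_1(r-r_1)$ in $z_1$, and $\Psi_\bn$ has degree $\le0$. By Lemma \ref{basic}(ii), the integrand is $O(z_1^{-2})$, so the term vanishes. Lemma \ref{basic}(iii) now gives $\cI_\zeta(\alpha\beta)=\tw{\alpha,\beta}$.

This pairing is nondegenerate, while $\cI_\zeta$ vanishes on the ideal $\cK\cap H_n^\circ$. So the sum is direct, and the formula follows.
\end{proof}

\section{The main result and its relation to the work of Felisetti and Trapeznikova}\label{S6}

\subsection{Fixing the determinant}\label{Sfix}
Let $n=\gcd(r,d)$. Let $\Ms_d(r)\subset M_n$, $\Ps\subset P_n$ and $\fM\subset\fM_n$ be the fibres of $\det$ over a point of $\mathrm{Pic}^d(C)$, and let $\varpi\in H_n^\circ$ be the class of $\fM$.

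As in \cite{FT}, put $\overline U=E\otimes\det(E)^{-1/r}$. For $2\le k\le r$, write
\[
c_k(\overline U)=a_k\otimes1+\sum_{j=1}^{2g}b_k^j\otimes e_j+f_k\otimes\omega,
\]
where $\omega$ is the point class of $C$ and $(e_j)$ is a symplectic basis with $e_je_{j+g}=\omega$. Let $\bA$ be the free graded-commutative algebra on the symbols $a_k,b_k^j,f_k$. By \cite{AB}, $H_n^\circ$ is generated by $\bA$ and $\det^*H^1(\mathrm{Pic}^d(C))$, while $H^*(\fM)$ is generated by $\bA$ and $u$.

After a finite \'etale base change, the three determinant maps become compatible product projections. So \S\ref{SDT} applies to the fibres, and restriction to them commutes with the canonical inclusions and with $\iota^\dagger$. The restriction $IH^*(M_n)\to IH^*(\Ms_d(r))$ is surjective, being a direct summand of $H_n\to H^*(\fM)$. By Lemma \ref{basic}(iii), the restrictions of $\alpha$ and $\beta$ pair to $\tw{\alpha,\beta\varpi}$. For $d=0$, the inclusion $IH^*(\Ms_0(r))\subset H^*(\Ps)$ is that of \cite[Proposition 3.7]{FT}.

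\subsection{The main result}

\begin{theorem}\label{main}
Let $g\ge2$, $r\ge2$ and $d\in\mathbb Z$, and put $n=\gcd(r,d)$.
\begin{enumerate}[label=(\roman*)]
\item Let $\Delta_n$ be given by \eqref{diagformula}. For $f\in\bA$, set
\[
\Pi(f)=\int_{E'\in P_n}\Delta_n(E,E')\,f(E')\,u(E')^{r-1}\ \in H^*(\Ps).
\]
Then $IH^k(\Ms_d(r))$ is spanned by the classes $\Pi(f)$, where $f$ runs over the monomials of degree $k$. A polynomial $f$ represents a class of $IH^*(\Ms_d(r))\subset H^*(\Ps)$ if and only if $\Pi(f)=f$. Moreover,
\[
\tw{\Pi f,\Pi h}=\int_\Ps f\,\Pi(h)\,u^{r-1}.
\]

\item Let $x_1,\dots,x_r$ be the Chern roots of $\overline U$, and put
\[
\mathsf a=1+\sum_ka_k,\qquad \sigma=\frac{r+\sum_k(r-k)a_k}{\mathsf a},\qquad\lambda=\frac1{\mathsf a}\sum_{k,j}b_k^j\otimes e_j .
\]
The fundamental class, that is, the top-degree class of $IH^*(\Ms_d(r))$ which pairs to $1$ with $1$, is the component of degree $2(r^2-1)(g-1)$ of
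\[
\mathsf a^{\,r(g-1)}\Big(\frac\sigma r\Big)^g\exp\Big(r\int_C\Big(\frac{\lambda^2}{2\sigma}-\sum_{i=1}^r(1+x_i)\log(1+x_i)\Big)\Big).
\]

\item For every primitive $n$-th root of unity $\zeta$, there is a graded surjection
\[
\Pi_\zeta\colon\bA\otimes\Q(\zeta)\to IH^*(\Ms_d(r),\Q(\zeta))
\]
such that
\[
\tw{\Pi_\zeta f,\Pi_\zeta h}=\cI_\zeta(fh\varpi)\qquad\text{for all }f,h,
\]
where $\cI_\zeta$ is the residue \eqref{Idef}. The kernel of $\Pi_\zeta$ is the radical of the right-hand side. If $f$ represents $\alpha\in IH^*(\Ms_d(r))\subset H^*(\fM)$, then $\Pi_\zeta f=\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Theorem \ref{diag} and Lemma \ref{casimir}, we have $\Pi(f)=\iota^\dagger(fu^{r-1})$. This class lies in $IH^*$, and the pairing formula is the definition of $\iota^\dagger$. By Lemma \ref{basic}(i), every $\alpha\in IH^*(\Ms_d(r))$ is represented by an element of $\bA$. By Lemma \ref{basic}(iii), $\iota^\dagger(\alpha u^{r-1})=\alpha$. The remaining assertions follow.

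(ii) We must compute the class of a stable point of $\fM$. Restrict \eqref{diagformula} to $\{E_0\}\times\fM_n$, with $E_0$ stable. The terms with $k\geq2$ vanish, so $E_0$ has class $c_{N_n}(-\RHom(E_0,E))$ in $\fM_n$.

Let $J$ be the Jacobian, with theta class $\theta$. Let $\mathcal L$ be the Poincar\'e bundle normalized at $p$, and let $\xi=c_1(\mathcal L)$, so that $\xi^2=-2\theta\omega$. The tensor product $\fM\times J\to\fM_n$ is \'etale of degree $r^{2g}$. The required class is therefore
\[
r^{-2g}\int_Jc_{N_n}\big(-\RHom(E_0,E\otimes\mathcal L)\big).
\]
It is invariant under twisting by $z$, so we may replace $ch(E_0^*\otimes E)$ by $r\,ch(\overline U)$. Put $\psi(x)=(1+x)\log(1+x)-x$. By Riemann--Roch, the total Chern class of $-\RHom(E_0,E\otimes\mathcal L)$ is then
\[
\mathsf a^{\,r(g-1)}\exp\Big(-r\int_C\sum_i\psi(x_i+\xi)\Big).
\]
Since $\psi'=\log(1+x)$ and $\psi''=(1+x)^{-1}$, we have
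\[
\int_C\sum_i\psi(x_i+\xi)=\int_C\Big(\sum_i\psi(x_i)+\frac\sigma2\Big(\xi+\frac\lambda\sigma\Big)^2-\frac{\lambda^2}{2\sigma}\Big).
\]
Integration over $J$ extracts the top coefficient of an exterior algebra, so it is unchanged by the shift $\xi\mapsto\xi-\lambda/\sigma$. We conclude using $\int_Je^{r\sigma\theta}=(r\sigma)^g$ and $\sum x_i=0$.

(iii) Compose the projection of Theorem \ref{trace} with restriction to $\Ms_d(r)$. Both summands in that theorem are modules over $H^*(\mathrm{Pic}^d(C))$. So the projection commutes with multiplication by $\varpi$ and by $\det^*H^1$, and the latter classes restrict to zero. By \S\ref{Sfix}, this gives surjectivity and the formula. The kernel is the radical, by Poincar\'e duality.

Finally, suppose that $f$ represents $\alpha$, and lift $\alpha$ to $\tilde\alpha\in IH^*(M_n)$. Then $(f-\tilde\alpha)\varpi=0$. So $\Pi_\zeta f-\alpha$ pairs to zero with every class, and hence vanishes.
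\end{proof}

\subsection{Comparison in rank two}
Let $r=2$, $d=0$ and $\zeta=-1$, and put $\gamma=\sum_{j=1}^gb_2^jb_2^{j+g}$. In \eqref{Idef}, the term $\bn=(2)$ is the integral of \cite[Theorem 6.3]{FT}. The term $\bn=(1,1)$ is an integral over the family $\mathcal L\tw z\oplus\mathcal L^{-1}$ on $J$, on which
\[
a_2=-z^2/4,\qquad f_2=2\theta,\qquad\gamma=\theta z^2,\qquad t_1=-e^{-8\theta/z}.
\]
For a polynomial $h$ in $a_2,f_2,\gamma$, we thus obtain
\[
\cI_{-1}(h\varpi)=\int_\Ps h\,u+\frac{(-1)^{g-1}}4\Res_z\,z^{2-2g}\int_Jh\,\tanh(4\theta/z).
\]
For $g=2$, the first term is evaluated by the residue in \cite[Proposition 6.5]{FT}, and we find:
\[
\begin{array}{c|ccc}
h&f_2^3&a_2f_2&\gamma\\\hline
\int_\Ps h\,u&1&-1/2&2\\
\text{correction}&0&1&-2\\
\cI_{-1}(h\varpi)&1&1/2&0
\end{array}
\]
In this case $\Ms_0(2)=\mathbb P^3$ has no odd cohomology. The value $2$ on $\gamma$ therefore shows that part (iii) fails for the uncorrected integral. With the correction, the quotient by the radical is $\Q[f_2]/(f_2^4)$, as it must be. Part (ii) gives the class $\frac43f_2^3-\frac23a_2f_2-\frac13\gamma$, on which both integrals equal $1$.

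\end{document}
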